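\documentclass[11pt,reqno]{amsproc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,times}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\def\RR{\mathbb R}
\def\TT{\mathbb T}
\def\MM{\mathbb M}
\def\HH{\mathbb H}
\def\PP{\mathbb P}
\def\NN{\mathcal N}
\def\eps{\varepsilon}
\def\les{\lesssim}
\def\div{\operatorname{div}}
\def\curl{\operatorname{curl}}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title[The 3D inviscid limit with data rough in the interior]{The 3D inviscid limit problem with data analytic near the boundary and rough in the interior}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
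We study suitable weak solutions of the 3D Navier-Stokes equations in a half space, with the no-slip condition and a finite energy datum which is analytic near the boundary. We prove that a bound for the velocity on a single horizontal slab implies analytic estimates up to the boundary, Kato's condition, and the inviscid limit, on a time interval independent of the viscosity $\nu$. No regularity is required above the slab. If, away from the boundary, the datum is within $L^2$ distance $\eps$ of a bounded subset of $H^s$, $s>5/2$, then this bound holds unconditionally up to the time $c\min\{1,\nu^3\eps^{-4}\}$. Thus the inviscid limit survives arbitrary interior perturbations of size $\nu^{3/4}$ in $L^2$. A vortex ring shows that in $\RR^3_+$ the exponent $3/4$ and this time are optimal for the uniform estimates.
\end{abstract}

\maketitle

\section{Introduction}

Let $\MM$ be either $\TT^2$ or $\RR^2$, and let $\HH=\MM\times\RR_+$. We are concerned with the limit $\nu\to0$ in the Navier-Stokes equations
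\begin{equation}\label{NS}
\partial_tu-\nu\Delta u+u\cdot\nabla u+\nabla p=0,\qquad \div u=0,\qquad u|_{t=0}=u_0
\end{equation}
in $\HH$, subject to the no-slip condition
\begin{equation}\label{BC}
u|_{z=0}=0 .
\end{equation}
The expected limit is a solution $\bar u$ of the Euler equations, for which only $\bar u_3$ vanishes at $z=0$.

Kato \cite{Kato} showed that convergence in $L^\infty_tL^2_x$ to a smooth Euler flow is equivalent to the vanishing of the energy dissipation in a layer of width $O(\nu)$. Other criteria may be found in \cite{BT,CEIV}. For general smooth data it is not known whether these criteria are met, and the Prandtl expansion may be unstable \cite{GN}.

Without symmetry or structural assumptions (for the latter see \cite{GMM}), the known results rely on analyticity. Sammartino and Caflisch \cite{SC} treated analytic data, and Nguyen and Nguyen \cite{NN} gave a proof without correctors. Maekawa \cite{Mae} treated planar Sobolev data whose vorticity vanishes near the boundary; see \cite{FTZ} for the 3D case. Kukavica, Vicol, and F.~Wang \cite{KVW} unified these results in 2D by assuming analyticity near the boundary and Sobolev regularity elsewhere. The Prandtl expansion and bounded planar domains were subsequently treated in \cite{KNVW} and \cite{BNNT}. The 3D theorem, which is our starting point, is due to F.~Wang \cite{W}. It requires the vorticity to be bounded, uniformly in $\nu$, in a weighted $H^5$ space away from the boundary. In 2D the interior regularity has since been lowered to bounded vorticity \cite{HWYZ} and to point vortices \cite{WYZ}, supported away from the boundary. All these proofs control the vorticity throughout the domain. For rough 3D data such control is not available even for fixed $\nu$.

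The purpose of this paper is to determine how much of the interior hypothesis in \cite{W} is needed. We work with suitable weak solutions, which may be singular and nonunique, and prove three results for data analytic near the boundary.
\begin{itemize}
\item[(i)] If the energy is bounded and the velocity is bounded on one horizontal slab in the analytic region, then Kato's condition holds for a time independent of $\nu$ (Theorem~\ref{T1}). In contrast with \cite{CEIV}, no equicontinuity is assumed, and nothing is assumed about the solution at the boundary.
\item[(ii)] If in the interior the datum is the sum of an $H^s$ function, $s>5/2$, and an arbitrary function of $L^2$ norm $\eps$, then the bound on the slab holds up to the time $c\min\{1,\nu^3\eps^{-4}\}$ (Theorem~\ref{T2}). This contains the inviscid limit of \cite{W}. For $\eps=o(\nu^{3/4})$, as long as the Euler flow remains regular, the time of validity does not depend on the Sobolev norms.
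\item[(iii)] One would like to replace the Sobolev norm in \cite{W} by the energy alone. For the uniform estimates this is false. In $\RR^3_+$ they can fail by the time $C\nu^3\eps^{-4}$, so $\eps\sim\nu^{3/4}$ is the exact threshold (Theorem~\ref{T3}).
\end{itemize}

The threshold has a simple explanation. A vortex ring of radius $\ell$ and unit speed has energy $\ell^3$, and it survives for a unit time if $\ell\gtrsim\sqrt\nu$. Thus energy $\nu^{3/2}$ suffices to carry a large vorticity to the boundary. Such a ring has Reynolds number $\nu^{-1/2}$, so this regime is far from that of small data. The main difficulty is to show that no weak solution can do better than the ring, despite the nonlocal pressure.

We first show that analyticity of a bounded solution is lost at a finite speed, uniformly in $\nu$ (Section~\ref{sec:int}). For smooth Euler flows, propagation of local analyticity goes back to \cite{AM}; see also \cite{KNVW}. For fixed viscosity, local smoothing of weak solutions was developed in \cite{JS,BP,ABP}. Near the boundary (Section~\ref{sec:an}) we combine Ukai's formula \cite{Uk} with analytic norms modeled on \cite{NN,KVW,W} and Cauchy-Kovalevskaya weights as in \cite{Caf}. In the interior (Section~\ref{sec:sob}) we split the solution into a regular part and a small energy part, in the spirit of \cite{Cal}. The splitting is chosen at each time by minimizing a weighted version of Peetre's $K$-functional, with a weight which is very large ahead of a moving front. The estimates are closed in Section~\ref{sec:lim}, and the ring is constructed in Section~\ref{sec:ring}.

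\section{Preliminaries}

\subsection{Notation}
We write $x=(x_h,z)$, $u=(u_h,u_3)$, $\omega=\curl u$, and
\[
\Sigma(a,b)=\MM\times(a,b),\qquad D=(\nabla_h,z\partial_z),\qquad L=\partial_t-\nu\Delta .
\]
The horizontal Fourier transform of $f$ is $f_\xi(z)$, and $L^2_\xi$ refers to the counting measure on $\mathbb Z^2$ or the Lebesgue measure on $\RR^2$. Throughout, $0<\nu\le1$ and $t\le1$. Constants do not depend on $\nu$ unless we say so.

\subsection{Weak solutions}
A datum is a divergence free $u_0\in L^2(\HH)$ with $u_{0,3}|_{z=0}=0$. A \emph{suitable weak solution} is a weakly continuous Leray-Hopf solution of \eqref{NS}--\eqref{BC} whose pressure belongs to $L^{5/4}(0,T;L^2(\Sigma(0,R)))$ for all $T,R$, and which satisfies
\begin{equation}\label{LEI}
\int|u(t)|^2\varphi(t)+2\nu\int_0^t\!\!\int|\nabla u|^2\varphi
\le\int|u_0|^2\varphi(0)+\int_0^t\!\!\int\Bigl(|u|^2(\partial_t+\nu\Delta)\varphi+(|u|^2+2p)u\cdot\nabla\varphi\Bigr)
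\end{equation}
for all $t$ and all $0\le\varphi\in C_c^\infty([0,\infty)\times\overline\HH)$. Strong solutions are of this kind, as are the global solutions given by the usual regularization procedure (cf.~\cite{CKN,SvW}). Our theorems apply to every such solution. A \emph{Lipschitz Euler flow} on $[0,T]$ is a solution $\bar u$ of the Euler equations with $\bar u\in L^\infty_tH^1(\HH)$ and $\nabla\bar u\in L^1_tL^\infty(\HH)$.

\subsection{Integral representation}
We recall Ukai's formula \cite{Uk} in the form we need. Let $u$ be a finite energy solution of $Lu+\nabla p=f$, $\div u=0$, and \eqref{BC}. Put $\hat\xi=\xi/|\xi|$, $n=(i\hat\xi,1)$, and
\[
I^-g(z)=|\xi|\int_0^ze^{-|\xi|(z-z')}g(z')\,dz',\qquad
I^+g(z)=|\xi|\int_z^\infty e^{-|\xi|(z'-z)}g(z')\,dz' .
\]
The equation $\Delta p=\div f$ reads $(\partial_z-|\xi|)\bigl((\partial_z+|\xi|)p_\xi-f_{3,\xi}\bigr)=|\xi|\,n\cdot f_\xi$. Since $\nabla p$ does not grow exponentially,
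\[
(\partial_z+|\xi|)p_\xi=f_{3,\xi}-|\xi|Q_\xi,\qquad Q_\xi=|\xi|^{-1}I^+(n\cdot f_\xi).
\]
Hence, with $\Phi_\xi=u_{h,\xi}+i\hat\xi u_{3,\xi}$,
\begin{equation}\label{Phi}
L\Phi=f_h+\nabla_hQ,\qquad \Phi|_{z=0}=0,\qquad (Lu_3)_\xi=|\xi|(p+Q)_\xi .
\end{equation}
Thus $\Phi$ is given by Duhamel's formula for the Dirichlet heat semigroup $\mathcal H_{\nu t}$. The kernel of $\mathcal H_\tau$ is
\[
(4\pi\tau)^{-1/2}e^{-\tau|\xi|^2}\bigl(e^{-(z-z')^2/4\tau}-e^{-(z+z')^2/4\tau}\bigr).
\]
Incompressibility gives $(\partial_z+|\xi|)u_{3,\xi}=-i\xi\cdot\Phi_\xi$, so that
\begin{equation}\label{rec}
u_{3,\xi}=-I^-(i\hat\xi\cdot\Phi_\xi),\qquad u_{h,\xi}=\Phi_\xi-i\hat\xi u_{3,\xi}.
\end{equation}
If $L\Phi$ is bounded near $z=0$, we may apply $L$ to \eqref{rec} and integrate by parts to get
\begin{equation}\label{pres}
(p+Q)_\xi=i\hat\xi\cdot\Bigl(\nu e^{-|\xi|z}\partial_z\Phi_\xi|_{z=0}-\int_0^ze^{-|\xi|(z-z')}(L\Phi)_\xi\,dz'\Bigr).
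\end{equation}
For \eqref{NS} we have $f=-\div G$ with $G=u\otimes u$, and an integration by parts yields
\begin{equation}\label{Q}
Q_\xi=n_jG_{j3,\xi}-I^+(n_jn_lG_{jl,\xi}).
\end{equation}
The region $z>b$ influences $Q$ at lower heights only through a term controlled by the energy:
\begin{equation}\label{tail}
|\xi|\int_b^\infty|e^{-|\xi|(z'-z)}G_\xi(z')|\,dz'\les|\xi|e^{-|\xi|(b-\Re z)}\norm{u_0}_{L^2}^2,\qquad \Re z<b .
\end{equation}
If $\MM=\TT^2$ and $\xi=0$, we set $\hat\xi=0$ and $I^\pm=0$, and normalize $p$ so that $(p+u_3^2)_0=0$. The formulas \eqref{Phi}--\eqref{Q} then remain valid.

\subsection{Splitting along a regular slab}
The following localization is of a familiar type; cf.~\cite{NP}.

\begin{lemma}\label{L:split}
Let $u$ be a suitable weak solution which belongs to $L^\infty(0,T;H^k(\Sigma(a,b)))$ for all $k$. Let $0<a<a'<b'<b$, and let $\chi(z)$ be smooth, equal to $1$ for $z\le a'$ and to $0$ for $z\ge b'$. Set
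\[
u^\flat=\chi u+\chi'\,\bigl(\nabla_h(-\Delta_h)^{-1}u_3,0\bigr),\qquad u^\sharp=u-u^\flat .
\]
Then $(u^\flat,\chi p)$ and $(u^\sharp,(1-\chi)p)$ solve the Navier-Stokes equations on $[0,T]$ with forces $f^\flat$ and $f^\sharp$ supported in $a'\le z\le b'$, and they satisfy the corresponding local energy inequalities. In particular, $u^\flat$ is a Leray-Hopf solution. Moreover,
\[
\norm{f^\flat(t)}_{H^k}+\norm{f^\sharp(t)}_{H^k}\le C_k\bigl(1+\norm{p(t)}_{L^2(\Sigma(a,b))}\bigr),
\]
where $C_k$ depends on $u$ only through $\norm{u_0}_{L^2}$ and the assumed Sobolev bounds.
\end{lemma}

\begin{proof}
Both fields are divergence free. The corrector has no singularity at $\xi=0$, since $u_{3,\xi}=-i\xi\cdot\int_0^zu_{h,\xi}$. On smaller slabs, all Sobolev norms of $p$ are controlled by interior elliptic regularity, and those of $Q$ by \eqref{Q}--\eqref{tail}. By \eqref{Phi}, we have $(L\nabla_h(-\Delta_h)^{-1}u_3)_\xi=i\hat\xi(p+Q)_\xi$. This gives the bounds on the forces. In $\Sigma(a,b)$ the fields are smooth in $x$ and absolutely continuous in $t$, so the local energy equality holds there. Outside $a'\le z\le b'$ each pair coincides with $(u,p)$ or with zero. A partition of unity gives the local energy inequalities, and letting $\varphi\to1$ gives the energy inequality for $u^\flat$.
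\end{proof}

\section{Main results}

\subsection{Norms}
For $\sigma,h\in(0,1]$ and $f_\xi$ holomorphic in the indicated sector, let
\[
\norm{f}_{\sigma,h}=\Bigl\lVert e^{\sigma|\xi|}\sup\bigl\{|f_\xi(z)|:0<\Re z<h,\ |\Im z|<\sigma\Re z\bigr\}\Bigr\rVert_{L^2_\xi}.
\]
Our standing assumption on the datum, which may depend on $\nu$, is
\begin{equation}\label{H1}
\norm{u_0}_{\sigma,1}+\norm{u_0}_{L^2(\HH)}\le M,
\end{equation}
where $M\ge1$. This allows an initial boundary layer and does not require $u_0|_{z=0}=0$.

In the proofs we also use, with $\theta=\sigma/10$ and $0<\mu\le1$, the convex domains
\[
\Omega_\mu=\{z\in\mathbb C:0<\Re z<\mu,\ |\Im z|<\theta\Re z\,(\mu-\Re z)\}
\]
and the norms
\[
|f|_\mu=\Bigl\lVert(1+|\xi|)^2\sup_{z\in\Omega_\mu}e^{\theta(\mu-\Re z)_+|\xi|}|f_\xi(z)|\Bigr\rVert_{L^2_\xi}.
\]
The norm $\norm{f}_{X_\mu}$ is defined in the same way, with the supremum taken over $\Omega_\mu\cup[\mu,\infty)$. In both cases $f_\xi$ is holomorphic in $\Omega_\mu$.

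\subsection{Main results}

\begin{theorem}\label{T1}
Let $0<a<b\le1$ and $\bar a=(a+b)/2$. There exist $T_0,\sigma',C>0$, depending only on $a,b,\sigma,M$, with the following property. Assume \eqref{H1}, and let $u$ be a suitable weak solution such that
\begin{equation}\label{slab}
|u|\le M\quad\text{on }(0,T)\times\Sigma(a,b)
\end{equation}
for some $T\le T_0$. Then, for $0<t\le T$ and $0<z<\bar a$,
\begin{equation}\label{unif}
\norm{u(t)}_{\sigma',\bar a}\le C,\qquad
\norm{\nabla u(t,\cdot,z)}_{L^2\cap L^\infty(\MM)}\le\frac{C}{z+\sqrt{\nu t}} .
\end{equation}
In particular, $\nu\int_0^T\norm{\nabla u}_{L^2(\Sigma(0,\bar a))}^2\,dt\les\sqrt{\nu T}$. For every Lipschitz Euler flow $\bar u$ on $[0,T]$,
\begin{equation}\label{conv}
\norm{u(t)-\bar u(t)}_{L^2(\HH)}\le\bar C\bigl(\norm{u_0-\bar u(0)}_{L^2(\HH)}+(\nu t)^{1/4}\bigr),\qquad 0\le t\le T,
\end{equation}
where $\bar C$ depends only on $C$ and $\bar u$.
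\end{theorem}

The next theorem makes no assumption on the Navier-Stokes solution. Fix $s>5/2$, and suppose that in $\{z>1/2\}$
\begin{equation}\label{H2}
u_0=v_0+w_0,\qquad\norm{v_0}_{H^s(z>1/2)}\le M_1,\qquad\norm{w_0}_{L^2(z>1/2)}\le\eps,
\end{equation}
where $0<\eps\le M$.

\begin{theorem}\label{T2}
{\rm(a)} There exist $c,\nu_0,\sigma',C>0$, depending only on $s,\sigma,M,M_1$, such that if \eqref{H1} and \eqref{H2} hold and $\nu\le\nu_0$, then every suitable weak solution satisfies \eqref{unif} and \eqref{conv} with $\bar a=9/16$ and
\[
T=c\min\{1,\nu^3\eps^{-4}\}.
\]
In particular, if $\eps=O(\nu^{3/4})$ and $u_0^\nu\to\bar u(0)$ in $L^2$, where $\bar u$ is a Lipschitz Euler flow, then $u^\nu\to\bar u$ in $L^\infty(0,T;L^2(\HH))$ for some $T>0$ independent of $\nu$.

{\rm(b)} There exists $T_1>0$, depending only on $\sigma$ and $M$, with the following property. Let $u_0^\nu$ satisfy \eqref{H1} and \eqref{H2} with any fixed $M_1$ and with $\eps=o(\nu^{3/4})$. Let $T\le T_1$, and let $\bar u\in L^\infty(0,T;H^s(\HH))$ be an Euler flow with $|\bar u|\le M$ on $\Sigma(0,1)$ and $u_0^\nu\to\bar u(0)$ in $L^2$. Then \eqref{unif} and \eqref{conv} hold on $[0,T]$ for all small $\nu$.
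\end{theorem}

\begin{remark}
By the Biot-Savart estimates in \cite[Section~4]{W}, the data considered there satisfy \eqref{H1} and \eqref{H2} with $\MM=\TT^2$, $s=6$, and $w_0=0$.
\end{remark}

\begin{theorem}\label{T3}
Let $\MM=\RR^2$. There is an absolute constant $C_*$ with the following property. Given $0<a<b\le1$ and $M\ge1$, for every sufficiently small $T$, and then for every sufficiently small $\nu$, there is a smooth datum with
\[
\norm{u_0}_{1,1}+\norm{u_0}_{L^2}\le1,\qquad\norm{u_0}_{L^2}\le C_*\nu^{3/4}T^{-1/4},
\]
for which no suitable weak solution satisfies \eqref{slab}.
\end{theorem}

\begin{remark}
These data satisfy \eqref{H2} with $v_0=0$ and $T=C_*^4\nu^3\eps^{-4}$. Since the slab and $M$ are arbitrary, \eqref{unif} fails by this time. Hence $\nu^{3/4}$ cannot be replaced by any quantity of larger order if \eqref{unif} is to hold for a uniform time. Theorem~\ref{T3} does not assert that the convergence in $L^2$ fails. We leave that question open, as well as the optimality of the exponent for $\MM=\TT^2$.
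\end{remark}

\section{Interior estimates for bounded solutions}\label{sec:int}

For $R>0$ and $\zeta=x+iy\in\mathbb C^3$ let
\[
\rho=R-|x|,\qquad d=R-|x|-4|y|,\qquad\mathcal C_R=\{d>0\}.
\]
The main estimate of this section is local and makes no assumption on the pressure.

\begin{proposition}\label{P:int}
Let $u$ be a weakly continuous distributional solution of \eqref{NS} in $[0,T]\times B_{4r}$ with $|u|\le M$. Assume that $u_0$ extends holomorphically, with the same bound, to the complex ball of radius $4r$. There exist $T_0,C>0$, depending only on $r$ and $M$, such that for $t\le\min\{T,T_0\}$ the function $u(t)$ extends holomorphically to $\mathcal C_{r/2}$ and is bounded there by $C$.
\end{proposition}

Let $Y_R$ consist of the bounded functions on $\RR^3\cup\mathcal C_R$ which are holomorphic in $\mathcal C_R$. Denote the supremum norm by $\norm{f}_{Y_R}$, and put $[f]_R=\sup_{\mathcal C_R}(d\rho)^{1/2}|\nabla f|$. We need the following bounds.

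\begin{lemma}\label{L:heat}
For $f\in Y_R$, $\tau>0$, and $j\ge0$, we have
\begin{equation}\label{heat1}
\norm{f}_{Y_R}\les\norm{f}_{L^\infty(\RR^3)}+[f]_R,\qquad
\norm{\nabla^je^{\tau\Delta}f}_{Y_R}\les\tau^{-j/2}\norm{f}_{Y_R}.
\end{equation}
For $j\ge1$ and $\zeta\in\mathcal C_R$,
\begin{equation}\label{heat2}
|\nabla^je^{\tau\Delta}f(\zeta)|\les\rho^{-1/2}(d+\sqrt\tau)^{1/2-j}\bigl(\norm{f}_{Y_R}+[f]_R\bigr).
\end{equation}
\end{lemma}

\begin{proof}
At $\zeta_\eta=x+i(1-\eta)y$, $0\le\eta\le1$, we have $d\ge\eta\rho$. As $|y|\le\rho$, integration in $\eta$ gives $|f(\zeta)-f(\zeta_\eta)|\les\eta^{1/2}[f]_R$. The case $\eta=1$ is the first inequality. Now normalize $\norm{f}_{Y_R}+[f]_R=1$. We claim that
\begin{equation}\label{holder}
|f(\zeta')-f(\zeta)|\les(|\zeta'-\zeta|/\rho(\zeta))^{1/2},\qquad\zeta\in\mathcal C_R,\quad\zeta'\in\RR^3\cup\mathcal C_R .
\end{equation}
This is clear if $\eta=|\zeta'-\zeta|/\rho(\zeta)\ge1/2$. Otherwise, pass from $\zeta$ to $\zeta'$ through $\zeta_\eta$ and $\zeta'_\eta$. By concavity, $d\ge\eta\rho(\zeta)/2$ and $\rho\ge\rho(\zeta)/2$ on the middle segment, and \eqref{holder} follows.

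Given $\zeta\in\mathcal C_R$, choose $\rho'\in(4|y|,\rho)$. By Cauchy's theorem, the integral defining $\nabla^je^{\tau\Delta}f(\zeta)$ may be moved to the surface
\[
\zeta'=x'+iy\,(1-|x'-x|/\rho')_+,\qquad x'\in\RR^3,
\]
since the deformation takes place in a compact subset of $\mathcal C_R$. On this surface $|\Im(\zeta-\zeta')|\le|x-x'|/4$, so the heat kernel and its derivatives obey the usual Gaussian bounds. This proves the second inequality in \eqref{heat1}, without using $[f]_R$.

Subtracting the constant $f(\zeta)$ and using \eqref{holder}, we also get
\[
|\nabla^je^{\tau\Delta}(f-f(\zeta))(\zeta)|\les\tau^{-j/2}(\sqrt\tau/\rho)^{1/2},\qquad j\ge0 .
\]
This is \eqref{heat2} when $\sqrt\tau\ge d$. If $\sqrt\tau<d$, the case $j=0$ and \eqref{holder} show that $|e^{\tau\Delta}f-f(\zeta)|\les(d/\rho)^{1/2}$ on the complex ball of radius $d/10$ about $\zeta$. Cauchy's estimate then gives \eqref{heat2}.
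\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:int}]
Rescaling $t$ and $x$, we take $r=1$; the new viscosity is at most the reciprocal of the original radius. Let $U=\chi u$, where $\chi\in C_c^\infty(B_4)$ equals $1$ on $B_3$, and let $\mathcal A=\curl\curl\div$. Since $L\Delta u=\mathcal A(u\otimes u)$, we have
\[
L(\chi\Delta u)=\mathcal A(U\otimes U)+E_1,\qquad\Delta U=\chi\Delta u+E_2 .
\]
Here $E_1,E_2$ are finite sums of space derivatives of uniformly bounded functions supported in $3\le|x|\le4$. Insert Duhamel's formula for $\chi\Delta u$ into $U=e^\Delta U-\int_0^1e^{\tau\Delta}\Delta U\,d\tau$. This gives
\begin{equation}\label{volt}
U(t)=H(t)-\int_0^t\mathcal K_{t-t'}(U\otimes U)(t')\,dt',\qquad
\mathcal K_t=\int_0^1e^{(\tau+\nu t)\Delta}\mathcal A\,d\tau .
\end{equation}
The term $H(t)$ is the sum of $e^\Delta U(t)+(e^{\nu t\Delta}-e^{(1+\nu t)\Delta})U(0)$ and of integrals of heat flows of $E_1$ and $E_2$. It is holomorphic and uniformly bounded in $\mathcal C_2$. For the terms with $U(0)$ this follows from \eqref{heat1}. For those with $E_1,E_2$ it holds because $\Re(\zeta-x')^2\ge\frac34|x-x'|^2\ge\frac34$ when $\zeta\in\mathcal C_2$ and $|x'|\ge3$. Integrating Lemma~\ref{L:heat} in $\tau$, with $j=3$ and $j=4$, we obtain
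\begin{equation}\label{K}
\norm{\mathcal K_tG}_{Y_R}\les(\nu t)^{-1/2}\norm{G}_{Y_R},\qquad
|\nabla\mathcal K_tG(\zeta)|\les\rho^{-1/2}d^{-3/2}\bigl(\norm{G}_{Y_R}+[G]_R\bigr).
\end{equation}

\emph{A priori bound.} Let $R(t)=1-\gamma t$ and $T_0=1/(2\gamma)$. Suppose that $\norm{U(t)}_{Y_{R(t)}}$ is bounded on $[0,t_1]$, possibly in terms of $\nu$. For $0<\delta<1/4$ the quantity
\[
\NN(t)=1+\sup_{t'\le t}\,[U(t')]_{R(t')-\delta}
\]
is finite by Cauchy's estimate. By \eqref{heat1} and $|u|\le M$, the two norms of $U\otimes U$ in \eqref{K}, taken with $R=R(t')-\delta$, are at most $C\NN(t')^2$. At a fixed point $\zeta$ we have $d(t')=d(t)+\gamma(t-t')$ and $\rho(t')\ge\rho(t)$, whence
\[
\int_0^t\rho(t')^{-1/2}d(t')^{-3/2}\,dt'\le2\gamma^{-1}(d(t)\rho(t))^{-1/2}.
\]
Use this in \eqref{volt} at time $t+\tau$ for the integral over $[0,t]$. On $[t,t+\tau]$ use \eqref{K} with the radius $R(t')-\delta/2$ instead. We find
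\begin{equation}\label{boot}
\NN(0)\le C_0,\qquad\NN(t+\tau)\le C_0+C_0\gamma^{-1}\NN(t)^2+C_\delta\tau,\qquad t+\tau\le t_1 .
\end{equation}
Here $C_0$ depends only on $r$ and $M$, while $C_\delta$ may depend on $\delta$, $\nu$, and the solution. Choose $\gamma=8C_0^2$. Induction over steps of length $C_0/(2C_\delta)$ gives $\NN\le2C_0$. Letting $\delta\to0$, we obtain $\norm{U(t)}_{Y_{R(t)}}\le C$ on $[0,t_1]$.

\emph{Continuation.} Let $R=R(t_1)$. For $t>t_1$ regard \eqref{volt} as an equation in $\mathcal C_R$ for an unknown in $Y_R$ which equals $U$ outside $B_R$. By the first bound in \eqref{K} and the a priori bound, it is solved by contraction on an interval whose length depends on $\nu$ but not on $t_1$. The same estimate in $L^\infty(\RR^3)$ shows that this solution agrees with $U$ on $B_R$. Starting from $t_1=0$, we reach $\min\{T,T_0\}$ in finitely many steps.
\end{proof}

In the setting of Theorem~\ref{T1}, we fix $a<a_1<\bar a<a_2<a_3<a_4<a_5<b$.

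\begin{lemma}\label{L:slab}
Assume \eqref{H1} and \eqref{slab}, with $T\le T_0$ and $T_0=T_0(a,b,\sigma,M)$ small. Then
\[
\sup_{t\le T}\norm{u(t)}_{H^k(\Sigma(a_1,a_5))}\le C_k,\qquad k\ge0 .
\]
If in addition $\omega_0=0$ in $\Sigma(a,b)$, then $\sup_{t\le T}\norm{\omega(t)}_{H^k(\Sigma(a_1,a_5))}\le C_{k,N}\nu^N$ for all $k,N$.
\end{lemma}

\begin{proof}
By Proposition~\ref{P:int}, all space derivatives of $u$ are uniformly bounded on a slab slightly larger than $\Sigma(a_1,a_5)$. There we regard $L\omega+u\cdot\nabla\omega=\omega\cdot\nabla u$ as a linear equation. Take a smooth cutoff $\phi=\phi_0(|z-z_0|+Mt)\in[0,1]$, with $\phi_0$ nonincreasing, which is supported in this slab and equals $1$ near $[a_1,a_5]$ for $t\le T_0$. Then $(\partial_t+u\cdot\nabla)\phi\le0$. Hence $e_k=\norm{\phi^{k+1}\nabla^k\omega}_{L^2}^2$ satisfies
\[
e_k'+\nu\norm{\phi^{k+1}\nabla^{k+1}\omega}_{L^2}^2\le C_k\sum_{j\le k}e_j+C_k\nu\norm{\phi^k\nabla^k\omega}_{L^2}^2 .
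\]
(If $\MM=\RR^2$, first insert the weight $e^{-\delta\langle x_h\rangle}$ and then let $\delta\to0$.) The time integral of the last term is bounded by the energy inequality if $k=0$, and by the preceding step if $k\ge1$. Induction and interior elliptic regularity give the first claim.

If $\omega_0=0$ in the slab, the same computation with the weight $\phi$ at every order gives
\[
\sup_t\sum_{j\le k}\norm{\phi\nabla^j\omega}_{L^2}^2\les\nu\sup_t\norm{\omega}_{H^k(\operatorname{supp}\phi(t))}^2 .
\]
We iterate this with $2N$ nested cutoffs of the same form.
\end{proof}

\section{Main estimates for the analytic norms}\label{sec:an}

In this section we prove \eqref{unif}. We begin with the linear estimates.

\begin{lemma}\label{L:lin}
The norms $|\cdot|_\mu$ and $\norm{\cdot}_{X_\mu}$ are algebra norms up to a constant, and
\begin{equation}\label{cauchy}
|Df|_\mu\les(\mu'-\mu)^{-1}|f|_{\mu'},\qquad\mu<\mu'\le1 .
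\end{equation}
For $\mathcal T\in\{I^+,I^-,\mathcal H_\tau\}$ we have, uniformly in $\mu$ and $\tau$,
\begin{gather}
\norm{\mathcal Tf}_{X_\mu}\les\norm{f}_{X_\mu},\qquad
\norm{D\mathcal Tf}_{X_\mu}\les\norm{f}_{X_\mu}+\norm{Df}_{X_\mu},\label{lin1}\\
\norm{\nabla\mathcal H_\tau f}_{X_\mu}+\norm{\mathcal H_\tau\nabla f}_{X_\mu}\les\tau^{-1/2}\norm{f}_{X_\mu}.\label{lin2}
\end{gather}
For $I^-$, \eqref{lin1} also holds in the norm $|\cdot|_\mu$.
\end{lemma}

\begin{proof}
The algebra property follows from Young's inequality, since $(1+|\xi|)^{-2}\in L^2_\xi$. For $\nabla_h$, \eqref{cauchy} follows from the exponential weight. If $z\in\Omega_\mu$, the disc of radius $\theta(\mu'-\mu)\Re z/2$ about $z$ lies in $\Omega_{\mu'}$, and its points $z'$ satisfy $\mu'-\Re z'\ge\mu-\Re z$. This gives \eqref{cauchy} for $z\partial_z$.

To evaluate $\mathcal Tf$ at $z\in\Omega_\mu$, integrate along the broken line through $0,z,\mu,+\infty$. For real $z$, use the real axis. On this path $|\Im(z\pm z')|\le\theta|\Re(z\pm z')|$, and the ratio of the weights at $z$ and $z'$ is at most $e^{\theta|\xi||\Re(z-z')|}$. This factor is absorbed by the kernels of $I^\pm$. It is also absorbed by the heat kernel, because $\theta|\xi||\eta|\le\tau|\xi|^2/2+\theta^2\eta^2/(2\tau)$ and $\theta\le1/10$. We obtain the first bound in \eqref{lin1} and \eqref{lin2}. The same argument applies to the commutators
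\[
[z\partial_z,I^\pm]=|\xi|\partial_{|\xi|}I^\pm,\qquad[z\partial_z,\mathcal H_\tau]=-2\tau\partial_z^2\mathcal H_\tau,
\]
which are computed by scaling, and this gives the second bound in \eqref{lin1}. Finally, $I^-$ uses only the segment $[0,z]$.
\end{proof}

Now let $u$ be as in Theorem~\ref{T1}. Let $\chi=1$ for $z\le a_3$ and $\chi=0$ for $z\ge a_4$. By \eqref{Phi}, $\Psi=\chi\Phi$ satisfies
\begin{equation}\label{duh}
\Psi(t)=\mathcal H_{\nu t}\Psi(0)+\int_0^t\mathcal H_{\nu(t-t')}F(t')\,dt',\qquad
F=\chi(\nabla_hQ-u\cdot\nabla u_h)-\nu(2\chi'\partial_z\Phi+\chi''\Phi).
\end{equation}
Put $N_\mu=1+|u|_\mu+|Du|_\mu$.

\begin{lemma}\label{L:non}
For $a_2\le\mu\le a_3$, whenever the right sides are finite,
\[
\norm{F}_{X_\mu}\les N_\mu^2,\qquad\norm{DF}_{X_\mu}\les N_\mu\bigl(N_\mu+|D^2u|_\mu\bigr).
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{L:slab}, the local terms contribute only a constant on $[\mu,a_4]$. In $\Omega_\mu$ we write
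\[
u\cdot\nabla u_h=u_h\cdot\nabla_hu_h+\frac{u_3}{z}\,z\partial_zu_h,\qquad
\frac{u_3}{z}=-\int_0^1(\nabla_h\cdot u_h)(x_h,\eta z)\,d\eta .
\]
Since $\eta z\in\Omega_\mu$ and the weight decreases with $\Re z$, we have $|D^j(u_3/z)|_\mu\les|D^{j+1}u|_\mu$ for $j=0,1$. The algebra property then bounds this term, as well as the first term of \eqref{Q}.

In the second term of \eqref{Q}, split $G=\chi G+(1-\chi)G$. The first part is estimated by \eqref{lin1}. For the second part the integral runs over $z'\ge a_3\ge\mu$, so the kernel absorbs the weight. The range $z'\le a_5$ is controlled by Lemma~\ref{L:slab}, and the range $z'\ge a_5$ by \eqref{tail}, since $\Re z\le a_4$. Both contributions are bounded, with any number of derivatives.
\end{proof}

\begin{proof}[Proof of \eqref{unif}]
Let $\mu(t)=a_3-\gamma t$ and $T_0\le(a_3-a_2)/(2\gamma)$. Let $u^\flat$ be given by Lemma~\ref{L:split} with the above $\chi$. Suppose that $\norm{u^\flat(t)}_{X_{\mu(t)}}$ is bounded on $[0,t_1]$, possibly in terms of $\nu$. For small $\delta>0$ put $d_\mu(t)=\mu(t)-\delta-\mu$ and
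\[
\NN(t)=\sup\bigl\{N_\mu(t')+d_\mu(t')^{1/2}|D^2u(t')|_\mu:\ t'\le t,\ \mu\ge a_2,\ d_\mu(t')>0\bigr\}.
\]
This is finite by \eqref{cauchy}. In $\Omega_\mu$ the velocity is obtained from $\Psi$ by \eqref{rec}. Thus \eqref{H1}, \eqref{duh}, and Lemmas~\ref{L:lin} and~\ref{L:non} give
\[
N_\mu(t)\les1+\NN(t)^2\int_0^td_\mu(t')^{-1/2}\,dt',\qquad
|D^2u(t)|_\mu\les1+\NN(t)^2\int_0^td_\mu(t')^{-3/2}\,dt' .
\]
In the second estimate we applied \eqref{cauchy} to the integrand, with $\mu'=\mu+d_\mu(t')/2$. Taking $\mu'=\mu+\delta/2$ instead shows that a time interval of length $\tau$ contributes at most $C_\delta\tau$. Hence \eqref{boot} holds, with $C_0=C_0(a,b,\sigma,M)$. Choosing $\gamma=8C_0^2$ and letting $\delta\to0$, we get
\begin{equation}\label{apr}
N_{\mu(t)}(t)+\norm{u^\flat(t)}_{X_{\mu(t)}}\le C,\qquad t\le t_1 .
\end{equation}

To continue past $t_1$, fix $\mu=\mu(t_1)$. The force $f^\flat$ is supported in $a_3\le z\le a_4$, so it is bounded in $L^{5/4}_t(X_\mu\cap L^2)$ independently of $t_1$. Consider the Navier-Stokes equations with this force and the datum $u^\flat(t_1)$, written by means of \eqref{Phi}, \eqref{rec}, and \eqref{Q}. By Lemma~\ref{L:lin} and its counterpart in $L^2$, the bilinear term has norm $O((\tau/\nu)^{1/2})$ on $L^\infty(t_1,t_1+\tau;X_\mu\cap L^2)$. By \eqref{apr}, a solution in this space exists for some $\tau>0$ independent of $t_1$. Together with $u^\flat|_{[0,t_1]}$ it forms a bounded solution in the energy class. By weak-strong uniqueness \cite{Ser}, it coincides with the Leray-Hopf solution $u^\flat$. Starting from $t_1=0$, we obtain \eqref{apr} on $[0,T]$.

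The first bound in \eqref{unif} follows with $\sigma'=\theta(a_2-\bar a)$. Since $\norm{F}_{X_{a_2}}\les1$, \eqref{lin2} and \eqref{duh} give $\norm{\partial_z\Psi}_{X_{a_2}}\les(\nu t)^{-1/2}$. Together with $|Du|_{a_2}\les1$ and $\partial_zu_3=-\nabla_h\cdot u_h$, this gives the second bound.
\end{proof}

The same estimates and \eqref{pres} show that, under the assumptions of Theorem~\ref{T1},
\begin{equation}\label{pbd}
\norm{p(t)}_{L^2(\Sigma(0,\bar a))}\les1+\sqrt{\nu/t}\qquad\text{for a.e. }t\le T .
\end{equation}

\section{The Sobolev norm estimate}\label{sec:sob}

Assume \eqref{H1} and \eqref{H2}. Suppose that $|u|\le M'$ on $(0,t_*)\times\Sigma(1/2,5/8)$, where $M'\ge M$ and $t_*\le T_0(1/2,5/8,\sigma,M')$. By \eqref{unif}, Lemma~\ref{L:split} applies with $(a,a',b',b)=(\frac18,\frac14,\frac38,\frac12)$. Extend $U=u^\sharp$ and $f=f^\sharp$ by zero to $\MM\times\RR$, where all norms in this section are taken. Then $U=u$ for $z\ge3/8$, and by \eqref{pbd}
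\begin{equation}\label{f}
\norm{f(t)}_{H^s}\le C(M')(1+\sqrt{\nu/t}).
\end{equation}
Let $\PP$ be the Leray projector on $\MM\times\RR$ and $R_{ij}=\partial_i\partial_j(-\Delta)^{-1}$. The pressure of $U$ is $R_{ij}(U_iU_j)+\pi$, where $\nabla\pi=(I-\PP)f$. Thus we may regard $U$ as a solution with the force $\PP f$ and the pressure $R_{ij}(U_iU_j)\in L^{4/3}_tL^2_x$. Its local energy inequality then extends to bounded weights with bounded derivatives.

Put $\Lambda=\eps\nu^{-3/4}$ and $\lambda=\nu^{-3/(4s)}$. Let $\chi_0$ be smooth and nondecreasing, with $\chi_0=0$ for $z\le13/16$ and $\chi_0=1$ for $z\ge7/8$. For a new parameter $\gamma\ge1$ and $t\le1/(16\gamma)$, define
\[
m(t,z)=\eps^{-1}\bigl(\lambda^{-1}+(1-\lambda^{-1})\chi_0(z+\gamma t)\bigr)^{-14s}.
\]
Then $m'=\partial_zm\le0$ is supported in $3/4\le z\le7/8$, and
\begin{equation}\label{m}
m\ge\eps^{-1},\qquad|m'|\les\min\{\lambda m,\eps m^2\},\qquad m\ge M^{-1}\nu^{-10}\ \text{ for }z\le3/4 .
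\end{equation}
Our replacement for the Sobolev norm is
\[
K(t)=\min\bigl\{\norm{V}_{H^s}^2+\norm{mW}_{L^2}^2:\ U(t)=V+W,\ \div V=0\bigr\}.
\]
From now on, $V(t)$ and $W(t)$ denote the minimizers.

\begin{lemma}\label{L:K}
We have $V\in C([0,t_*];H^s)$ and $K(0)\le K_0$, where $K_0$ depends only on $s,\sigma,M,M_1$. Let $\nu$ be small in terms of $s$. As long as $t\le\min\{t_*,1/(16\gamma)\}$ and $|V|\le\gamma-1$ on $\Sigma(3/4,1)$, we have
\[
K(t)+\nu\int_0^t\norm{\nabla(mW)}_{L^2}^2\le J(t),
\]
where
\begin{equation}\label{J}
J(t)=K_0+C_s\int_0^t\Bigl(\bigl(\norm{\nabla V}_{L^\infty}+\norm{f}_{H^s}\bigr)(1+K)+(\Lambda+\Lambda^4)(1+K)^3\Bigr).
\end{equation}
\end{lemma}

\begin{proof}
Let $S_\lambda$ be the convolution with a smooth radial bump of unit mass, scaled to have support in $B_{1/\lambda}$. By Newton's theorem, $(I-S_\lambda)(-\Delta)^{-1}$ has its kernel supported in $\overline B_{1/\lambda}$. The same is then true of the singular integrals $(I-S_\lambda)R_{ij}$ and $(I-S_\lambda)\PP$. By \eqref{m}, $m$ varies by a bounded factor on balls of radius $1/\lambda$. Hence these operators are uniformly bounded on $L^q$, $1<q<\infty$, with any fixed power of $m$ as a weight.

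\emph{The initial value.} Let $\chi_1$ be smooth, with $\chi_1=0$ for $z\le15/16$ and $\chi_1=1$ for $z\ge31/32$. The field $W_0=(I-S_{16})\PP(\chi_1w_0)$ is supported in $z\ge7/8$, where $m=\eps^{-1}$, so $\norm{mW_0}_{L^2}\les1$. Also,
\[
U(0)-W_0=\PP(U(0)-\chi_1w_0)+S_{16}\PP(\chi_1w_0)
\]
is bounded in $H^s$ by \eqref{H1} and \eqref{H2}. This bounds $K(0)$.

\emph{The minimizer.} The Euler-Lagrange equation is
\begin{equation}\label{EL}
\int m^2W\cdot g=\langle V,g\rangle_{H^s}\qquad\text{for all divergence free }g\in H^s .
\end{equation}
Equivalently, $((I-\Delta)^s+\PP m^2)V=\PP(m^2U)$. Since $U\in L^\infty_tL^2$ and $\partial_tU\in L^1_tH^{-1}$, we get $V\in L^\infty_tH^{2s}$ and $\partial_tV\in L^1_tH^s$. Split $\PP g=(I-S_\lambda)\PP g+S_\lambda\PP g$ and use \eqref{EL} for the second part. Since $\lambda^s\norm{g}_{L^2}\le\Lambda\norm{mg}_{L^2}$, we obtain
\begin{equation}\label{proj}
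\Bigl|\int m^2W\cdot\PP g\Bigr|\les(1+\Lambda)K^{1/2}\norm{mg}_{L^2},\qquad g\in L^2 .
\end{equation}

\emph{The energy inequality.} Let $\mathcal R=LV+\PP(V\cdot\nabla V-f)\in L^1_tH^s$ and $q=R_{ij}(W_iW_j)$. As $\div(V\cdot\nabla W)=\div(W\cdot\nabla V)$, we have
\[
LW+U\cdot\nabla W+\nabla q=-\mathcal R-(2\PP-I)(W\cdot\nabla V).
\]
Take the local energy inequality for $U$ with the weight $m^2$, subtract twice the identity for $\int m^2U\cdot V$, and add the identity for $\int m^2|V|^2$. The regularity of $V$ justifies both identities. In the form integrated from $0$ to $t$, this gives
\begin{align*}
\frac12\frac{d}{dt}\norm{mW}_{L^2}^2+\nu\norm{\nabla(mW)}_{L^2}^2
\le{}&\int\bigl(\nu|m'|-(\gamma+V_3)m\bigr)|m'||W|^2+\int mm'W_3(|W|^2+2q)\\
&-\int m^2W\cdot\mathcal R-\int m^2W\cdot(2\PP-I)(W\cdot\nabla V).
\end{align*}
The first integral is nonpositive, since $\nu|m'|\le m$ for small $\nu$ and $\gamma+V_3\ge1$ where $m'\ne0$. By \eqref{EL} and the Kato-Ponce inequality \cite{KP},
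\[
-\int m^2W\cdot\mathcal R\le-\frac12\frac{d}{dt}\norm{V}_{H^s}^2+C\norm{\nabla V}_{L^\infty}K+\norm{f}_{H^s}K^{1/2}.
\]
By \eqref{proj}, the last integral is bounded by $C(1+\Lambda)\norm{\nabla V}_{L^\infty}K\les\norm{\nabla V}_{L^\infty}K+\Lambda K^{3/2}$.

In the second integral, write $q=(I-S_\lambda)q+S_\lambda q$. Using $|m'|\les\eps m^2$ and $\norm{m^2(I-S_\lambda)q}_{L^{3/2}}\les\norm{mW}_{L^3}^2$, we bound the terms without $S_\lambda q$ by
\[
C\eps\norm{mW}_{L^3}^3\le C\eps K^{3/4}\norm{mW}_{H^1}^{3/2}
\le\frac\nu2\norm{\nabla(mW)}_{L^2}^2+C\Lambda^4K^3+C\Lambda K^{3/2}.
\]
This step determines the exponent $3/4$. The remaining term equals
\[
-\int m^2W\cdot\nabla S_\lambda q=\int m^2W\cdot(I-\PP)g,\qquad g=S_\lambda\div(W\otimes W).
\]
By Young's inequality, $\norm{mg}_{L^2}\les\lambda^{5/2}\norm{W}_{L^2}\norm{mW}_{L^2}\le\Lambda K$. Hence \eqref{proj} bounds this term by $C(1+\Lambda)\Lambda K^{3/2}$. Adding the estimates proves the lemma.
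\end{proof}

\section{Inviscid limit}\label{sec:lim}

\subsection{Convergence}
\begin{proof}[End of the proof of Theorem~\ref{T1}]
The dissipation bound follows by integrating \eqref{unif}. For \eqref{conv} we use the relative energy and the wall stress, as in \cite{BT}. Test \eqref{NS} with $\min\{z/\delta,1\}\bar u$, which belongs to $H_0^1$ and is divergence free for $z>\delta$. By Hardy's inequality, the pressure term is bounded by $C\norm{p}_{L^2(\Sigma(0,\delta))}\norm{\partial_z\bar u_3}_{L^2}$, which tends to zero in $L^1_t$ as $\delta\to0$. By \eqref{unif}, the term in which the gradient falls on the cutoff satisfies
\[
\frac\nu\delta\int_{\Sigma(0,\delta)}|\partial_zu||\bar u|\les\sqrt{\nu/t}\,\norm{\bar u}_{H^1}.
\]
The other terms converge by dominated convergence; here $u\cdot\nabla u\in L^{4/3}_tL^{6/5}_x$. Combine the result with the energy inequality for $u$ and with the Euler equations tested against $u$ and $\bar u$. This yields
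\[
\norm{(u-\bar u)(t)}_{L^2}^2\le\norm{u_0-\bar u(0)}_{L^2}^2
+\int_0^t\Bigl(2\norm{\nabla\bar u}_{L^\infty}\norm{u-\bar u}_{L^2}^2+\nu\norm{\nabla\bar u}_{L^2}^2+C\sqrt{\nu/t'}\,\norm{\bar u}_{H^1}\Bigr)dt' .
\]
Gr\"onwall's inequality gives \eqref{conv}.
\end{proof}

\subsection{Closing the a priori estimates}
To recover the bound on the slab we use \cite[Proposition~1]{CKN}. It provides absolute constants $\epsilon_1,\epsilon_2,C_1>0$ with the following property. If a suitable weak solution with unit viscosity in $(-1,0)\times B_1$ has a divergence free force of $L^3$ norm at most $\epsilon_2$, and
\begin{equation}\label{ckn}
\int_{-1}^0\!\int_{B_1}\bigl(|u|^3+|u||p|\bigr)+\int_{-1}^0\Bigl(\int_{B_1}|p|\Bigr)^{5/4}\le\epsilon_1,
\end{equation}
then $|u|\le C_1$ almost everywhere in $(-1/4,0)\times B_{1/2}$.

We extend $u$ to negative times in $\Sigma(3/8,3/4)$ by $u=u_0$. Let $g$ be a smooth cutoff of $u_0\cdot\nabla u_0-\nu\Delta u_0$ to a slightly larger slab. For $t<0$ take the force $\PP g$ and $\nabla p=(\PP-I)g$; both are uniformly bounded. By \eqref{LEI}, the extension is suitable. For $\eta\in(0,1)$ and $x\in\Sigma(1/2,5/8)$, consider
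\[
\eta\,u(t+\eta^2\nu\tau,x+\eta\nu y),\qquad\eta^2p(t+\eta^2\nu\tau,x+\eta\nu y),
\]
and subtract from the pressure its mean over $y\in B_1$. This pair solves the equations in $(\tau,y)$ with unit viscosity and a force of size $O(\nu)$. Let $\mathcal E(t)$ be the supremum over $x$ of the left side of \eqref{ckn} for this pair. The space integrals involved are bounded, uniformly in $x$, by an integrable function of time. Hence $\mathcal E$ is continuous. For small $\nu$,
\begin{equation}\label{imp}
\mathcal E\le\epsilon_1\text{ on }[0,t_*]\quad\Longrightarrow\quad|u|\le M':=\max\{M,C_1/\eta\}\text{ on }(0,t_*)\times\Sigma(1/2,5/8).
\end{equation}

\begin{lemma}\label{L:E}
In the setting of Section~\ref{sec:sob}, suppose that $t_*\le1/(16\gamma)$ and that on $[0,t_*]$
\[
K(t)+\nu\int_0^t\norm{\nabla(mW)}_{L^2}^2\le K_1,\qquad|V|,|u_0|\le B\ \text{ on }\Sigma(3/8,1).
\]
Then $\mathcal E\le|B_1|(\eta B)^3+o(1)$ on $[0,t_*]$ as $\nu\to0$, uniformly for fixed $\eta,K_1,B,M',s,\sigma$.
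\end{lemma}

\begin{proof}
By \eqref{m}, $W=O(\nu^9)$ in $L^\infty_tL^2\cap L^2_tH^1$ on $\{z<3/4\}$. In that region it follows that $W$ is $O(\nu^9)$ in $L^3_{t,x}$, and that $G=U\otimes U-V\otimes V$ is $O(\nu^9)$ in $L^{4/3}_tL^2_x$. For $z>3/8$ and $t>0$, write $p=p_1+p_2$ with
\[
p_1=R_{ij}(V_iV_j)+S_{16}R_{ij}G_{ij}+\pi,\qquad p_2=(I-S_{16})R_{ij}G_{ij}.
\]
Then $p_2=O(\nu^9)$ in $L^{4/3}_tL^2(z<11/16)$. The rescaling enlarges these norms by at most $O(\nu^{-4})$, so $W$ and $p_2$ contribute $o(1)$ to $\mathcal E$. Since $V$ is bounded in $H^s$ and $G$ in $L^1$, \eqref{f} gives $|\nabla p_1|\les1+\sqrt{\nu/t}$. After subtraction of its mean, the rescaled $p_1$ is therefore $O(\nu)$ in $L^{5/4}_\tau L^\infty_y$. The same holds for the pressure at negative times. What remains is the contribution of $V$ and $u_0$ to the cubic term.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
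We shall choose a number $B\ge\norm{u_0}_{L^\infty(\Sigma(0,1))}$. Given $B$, put $\gamma=B+1$, choose $\eta$ with $|B_1|(\eta B)^3\le\epsilon_1/4$, define $M'$ by \eqref{imp}, and let
\[
T_1=\min\{T_0(1/2,5/8,\sigma,M'),\,1/(16\gamma)\}.
\]
For small $\nu$ we have $\mathcal E(0)\le\epsilon_1/2$. Given $T\le T_1$, let $t_*\in(0,T]$ be maximal such that $\mathcal E\le\epsilon_1$ on $[0,t_*]$. By \eqref{imp}, Theorem~\ref{T1} and Section~\ref{sec:sob} apply on $[0,t_*]$. It suffices to verify the assumptions of Lemma~\ref{L:E} with $K_1$ independent of $\nu$. Indeed, then $\mathcal E\le\epsilon_1/2$ on $[0,t_*]$ for small $\nu$, so $t_*=T$, and Theorem~\ref{T1} gives the conclusion.

(a) Choose $B$ so large that $\norm{V}_{H^s}^2\le K_0+2$ implies $\norm{V}_{L^\infty}\le B$. As long as the former bound holds, Lemma~\ref{L:K} and \eqref{f} give
\[
K\le J,\qquad J'\les(t^{-1/2}+\Lambda^4)(1+J)^3 .
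\]
Hence $J\le K_0+1$ if $T=c\min\{1,\Lambda^{-4}\}$ with $c$ small. Since $V$ is continuous in $H^s$, these bounds hold on all of $[0,t_*]$. Finally, $\Lambda^{-4}=\nu^3\eps^{-4}$.

(b) Take $B\ge M+1$ depending only on $M$ and $\sigma$, which is possible by \eqref{H1}. Then $T_1$ also depends only on $M$ and $\sigma$. Let $\bar U=\bar u^\sharp$ be defined by the formula in Lemma~\ref{L:split}. It is bounded in $H^s$ and continuous in $W^{1,\infty}$. By \eqref{f}, there is a constant $K_1$, independent of $\nu$ and $t_*$, such that
\[
(2+K_0)\exp\Bigl(C_s\int_0^{t_*}\bigl(1+\norm{\nabla\bar U}_{L^\infty}+\norm{f}_{H^s}\bigr)\Bigr)\le K_1 .
\]
At any time $t\le t_*$ at which $K\le K_1$, \eqref{conv} gives
\[
\norm{V-\bar U}_{L^2}\les\eps K_1^{1/2}+\norm{u-\bar u}_{L^2}=o(1).
\]
By interpolation with the $H^s$ bounds, $\norm{V-\bar U}_{W^{1,\infty}}\le1/2$ at such a time, provided $\nu$ is small.

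Consider the maximal initial subinterval of $[0,t_*]$ on which $J\le K_1$ and $\norm{V-\bar U}_{W^{1,\infty}}\le1$. There $|V|\le B$ on $\Sigma(3/8,1)$, so Lemma~\ref{L:K} gives $K\le J\le K_1$, and the second bound improves to $1/2$. Since $\Lambda\to0$, Gr\"onwall's inequality in \eqref{J} gives $1+J\le K_1$ for small $\nu$, so the first bound improves as well. By continuity, the subinterval is all of $[0,t_*]$.
\end{proof}

\section{Optimality}\label{sec:ring}

We send a small vortex ring toward the boundary. We do not need its stability. Instead we use the monotonicity of the vertical moment of a one-signed vorticity, which was exploited for the Euler equations in \cite{CJ,GMT,EY}.

\begin{proof}[Proof of Theorem~\ref{T3}]
Let $T\le T_0(a,b,1,M)$. Let $\Gamma$ be a large absolute constant, and put
\[
A=\Gamma/T,\qquad\ell=(\Gamma\nu T)^{1/2}.
\]
In this proof the constants in $\les$ and $\approx$ are absolute and independent of $\Gamma$. The symbols $O$ and $o$ refer to $\nu\to0$ with all other parameters fixed. In cylindrical coordinates $(r,\vartheta,z)$, take
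\[
\omega_0=-rq_0e_\vartheta,\qquad q_0=A\ell^{-2}\varrho\bigl((x-3e_3)/\ell\bigr),
\]
where $\varrho\ge0$ is a fixed nonzero radial bump supported in $B_1$. Let $u_0$ be the Biot-Savart velocity of the odd extension of $\omega_0$. Then
\[
\norm{u_0}_{L^2}\les\norm{\omega_0}_{L^{6/5}}\les A\ell^{3/2}=\Gamma^{7/4}\nu^{3/4}T^{-1/4}.
\]
For $0<\Re z<1$ we have $|u_{0,\xi}(z)|\les e^{-3|\xi|/2}\norm{\omega_0}_{L^1}$, so $\norm{u_0}_{1,1}=o(1)$.

Suppose that a suitable weak solution $u$ satisfies \eqref{slab}. By weak-strong uniqueness it agrees with the strong solution, which is axisymmetric without swirl and continues as long as $\norm{\nabla u}_{L^2}$ stays bounded. We work on the part of $[0,T]$ where this solution exists. Write $\omega=-rqe_\vartheta$, so that
\[
\mathcal Lq:=\partial_tq+u\cdot\nabla q-\nu\Bigl(\Delta+\frac2r\partial_r\Bigr)q=0 .
\]

\emph{Step 1: separating the ring from the boundary layer.} Let $\chi=0$ for $z\le a_3$ and $\chi=1$ for $z\ge a_4$, and put $\varpi=\chi\omega$ on $\RR^3$. By Lemma~\ref{L:slab} and $|q|\le|\nabla\omega|$, the function $g=\mathcal L(\chi q)$ is $O(\nu^\infty)$ in $L^2\cap L^\infty$, and $rg$ is $O(\nu^\infty)$ in $L^2$. Also,
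\begin{equation}\label{varpi}
L\varpi=\curl(u\times\varpi)+O(\nu^\infty)\quad\text{in }L^2 .
\end{equation}
In $\{z>a_2\}$, with zero boundary values, split $\chi q=q_1+q_2$, where $\mathcal Lq_1=0$, $q_1(0)=q_0$, $\mathcal Lq_2=g$, and $q_2(0)=0$. Extend both functions by zero. The evolution of $\mathcal L$ preserves positivity and contracts every $L^p(dx)$ norm. Hence
\[
0\le q_1\les A\ell^{-2},\qquad\int q_1\les A\ell,\qquad\norm{q_2}_{L^2\cap L^\infty}=O(\nu^\infty).
\]
From $(L+u\cdot\nabla+\nu r^{-2})(rq_2)=u_rq_2+rg$ we also get $\norm{rq_2}_{L^2}=O(\nu^\infty)$. The moments $P=\int r^2q_1$ and $Z=\int(z-a_2)q_1\ge0$ satisfy
\begin{equation}\label{mom}
P'\le2\int ru_rq_1,\qquad Z'\le\int u_3q_1,\qquad P(0)\approx A\ell^3,\qquad Z(0)\les A\ell .
\end{equation}
Indeed, $\Delta-\frac2r\partial_r$ annihilates both weights, and the terms on the axis and on $z=a_2$ are nonpositive. As long as $P\le2P(0)$, we therefore have
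\begin{equation}\label{ens}
\norm{rq_1}_{L^1}\les A\ell^2,\qquad\norm{rq_1}_{L^2}+\norm{\varpi}_{L^2}\les A\ell^{1/2}.
\end{equation}

\emph{Step 2: impulse and energy.} Put
\[
\psi=(I-\Delta)^{-1}\varpi=\psi_\vartheta e_\vartheta,\qquad v=\curl\psi,\qquad E=\int\psi\cdot\varpi=\norm{\psi}_{H^1}^2 .
\]
Then $\curl v=\varpi-\psi$, and $E=O(\norm{u}_{L^2}^2)=O(\ell^3)$. The divergence free field $u-v$ is $O(\ell^{3/2})$ in $L^2(\HH)$. Its curl $\psi+(1-\chi)\omega$ is $O(\ell^{3/2})$ in $H^1(z>a_1)$. By elliptic regularity,
\begin{equation}\label{uv}
\norm{u-v}_{L^\infty(z>a_2)}=O(\ell^{3/2}).
\end{equation}
Since $v$ and $\psi$ are divergence free, $\int v\times\varpi=\int v\times\curl v+\int\curl\psi\times\psi=0$. The third component of this identity gives $\int rv_rq_1=O(\nu^\infty)$. By \eqref{mom}--\eqref{uv}, we get $P'\le O(\ell^{7/2})=o(P(0))$. Thus $P\le2P(0)$ persists, and so does \eqref{ens}. Together with \eqref{unif} and Lemma~\ref{L:slab}, this shows that the strong solution exists on all of $[0,T]$.

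Next, \eqref{varpi} gives
\[
\frac12E'=\int v\cdot\bigl((u-v)\times\varpi\bigr)+\nu\bigl(E-\norm{\varpi}_{L^2}^2\bigr)+O(\nu^\infty).
\]
The integral is $O(\ell^{7/2})$, and $\nu T\norm{\varpi}_{L^2}^2\les A^2\ell^3/\Gamma$. Since $E(0)\approx A^2\ell^3$, for large $\Gamma$ we obtain $E\approx A^2\ell^3$ on $[0,T]$.

\emph{Step 3: the speed of the ring.} Integration by parts and $\div v=0$ give
\[
\int\frac{v_3(\curl v)_\vartheta}{r}\,dx=\int\frac{v_r^2}{r^2}\,dx+\pi\int_\RR v_3(0,z)^2\,dz .
\]
We have $q_1+q_2=-((\curl v)_\vartheta+\psi_\vartheta)/r$ and $|\int v_3\psi_\vartheta/r|\les E=o(\ell)$. Hence \eqref{mom} and \eqref{uv} yield
\begin{equation}\label{Z}
Z'\le-\norm{v_r/r}_{L^2}^2+o(\ell).
\end{equation}
To bound $\norm{v_r/r}_{L^2}$ from below, let $\beta(r)$ be a cutoff equal to $1$ for $r\le R\ell$ and to $0$ for $r\ge2R\ell$. Recall that $\partial_z\psi_\vartheta=-v_r$ and $\norm{\nabla\psi_\vartheta}_{L^2}^2+\norm{\psi_\vartheta/r}_{L^2}^2\le E$. The anisotropic Sobolev inequality gives
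\[
\norm{\beta\psi_\vartheta}_{L^6}\les\norm{\nabla_h(\beta\psi_\vartheta)}_{L^2}^{2/3}\norm{\beta\partial_z\psi_\vartheta}_{L^2}^{1/3}\les E^{1/3}\bigl(R\ell\norm{v_r/r}_{L^2}\bigr)^{1/3}.
\]
By \eqref{ens}, interpolation, and $\norm{rq_1}_{L^1(r>R\ell)}\le P/(R\ell)$,
\[
\norm{rq_1}_{L^{6/5}}\les E^{1/2},\qquad\norm{rq_1}_{L^{6/5}(r>R\ell)}\les R^{-2/3}E^{1/2}.
\]
Since $E=-\int\psi_\vartheta rq_1+O(\nu^\infty)$, it follows that
\[
E\les E^{5/6}\bigl(R\ell\norm{v_r/r}_{L^2}\bigr)^{1/3}+R^{-2/3}E .
\]
Taking for $R$ a large absolute constant, we get $\norm{v_r/r}_{L^2}^2\gtrsim E/\ell^2\approx A^2\ell$. Integrating \eqref{Z} over $[0,T]$ now gives
\[
0\le Z(T)\le A\ell\,(C-c\Gamma+o(1))
\]
with absolute constants $C,c>0$. This is a contradiction when $\Gamma$ is large.
\end{proof}

\end{document}
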